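# Stokes resolvent estimates on convex domains from a div–curl lemma for the stress

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Tolksdorf's $L^p$ estimates, $|1/p-1/2|<1/d$, for the Stokes resolvent problem with Neumann-type boundary conditions on a bounded convex domain. The main step is a div–curl lemma for the stress tensor that applies directly to weak solutions on the given domain. The proof needs no smooth approximating domains, boundary integrals, Stokes regularity theory or maximal functions. It also enlarges the range of the boundary parameter and gives constants independent of the domain.

## 1. The result

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded convex domain. Write $(\nabla u)_{ij}=\partial_ju_i$. The stress of a velocity $u$ and a pressure $\phi$ is
$$\sigma=\nabla u+\mu(\nabla u)^{\top}-\phi I .$$
We study the problem
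$$\lambda u-\Delta u+\nabla\phi=f+\operatorname{div}F,\qquad \operatorname{div}u=0\quad\text{in }\Omega$$
with the Neumann-type boundary condition. A *solution* is a pair $u\in H^1(\Omega;\mathbb C^d)$, $\phi\in L^2(\Omega)$ with $\operatorname{div}u=0$ and
$$\lambda(u,v)+(\sigma,\nabla v)=(f,v)-(F,\nabla v)\qquad\text{for all }v\in H^1(\Omega;\mathbb C^d), \tag{1}$$
where $(\cdot,\cdot)$ is the $L^2$ inner product. For $F\in C_c^\infty(\Omega)$ this encodes the boundary condition $\sigma n=0$. For general $F$ it is the extension by continuity used in [T]. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.

**Theorem 1.** *Let $\mu\in(-1,\frac12]$, $\theta\in[0,\pi)$ and $|\frac1p-\frac12|<\frac1d$. Let $\lambda\ne0$ with $|\arg\lambda|\le\theta$, and let $f,F\in L^2\cap L^p$ with $\operatorname{div}f=0$ in $\Omega$. Then (1) has a unique solution, and*
$$|\lambda|\,\|u\|_p+|\lambda|^{1/2}\|\nabla u\|_p\le C\big(\|f\|_p+|\lambda|^{1/2}\|F\|_p\big).$$
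*If $p\ge2$, then also*
$$|\lambda|^{1/2}\|\phi\|_p\le C\big(\|f\|_p+|\lambda|^{1/2}\|F\|_p\big).$$
*The constant $C$ depends only on $d,p,\theta,\mu$.*

### Previous results

Tolksdorf [T, Theorem 1.1] proved the cases $F=0$ and $f=0$ for $\mu\in(-1,\sqrt2-1)$. His constant also depends on the diameter of $\Omega$ and on the radius of an inscribed ball.

In the November 2019 version of that theorem, the term $\|\phi\|_p$ appears in the estimate for $\operatorname{div}F$ and is then repeated as an additional conclusion for $p\ge2$. The first occurrence is evidently a misprint. The bound is proved there only for $p\geq 2$, and Proposition 4 below shows that it is false for every $p<2$.

Geng and Shen [GS] treat the stationary problem with $\mu=0$. They obtain $W^{1,p}$ estimates for $|1/p-1/2|<1/d+\varepsilon$ if $d\geq3$, and for $1<p<\infty$ if $d=2$. Miao and Peng [MP] improve the exponent in the underlying reverse Hölder inequality. These results concern $\lambda=0$. For the Dirichlet resolvent problem, which is different, see Shen [S2]. I know of no proof of Tolksdorf's theorem other than the original one.

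### What is new

The proof in [T] has the following parts:

1. approximation of $\Omega$ by smooth convex domains, with a passage to the limit for both velocity and pressure;
2. regularity up to the boundary for the Stokes system on smooth domains;
3. Grisvard's boundary identity on piecewise $C^2$ domains, applied to intersections with cubes;
4. the coarea formula and the Giaquinta–Modica iteration lemma, to absorb the terms on the faces of the cubes;
5. a modified form of Shen's extrapolation theorem, whose hypothesis is checked in three geometric cases, separately for $f$ and for $F$.

In the stationary case, [GS] shortens parts 3 and 4 by putting a cutoff into Grisvard's identity. That argument still works with smooth solutions on smooth domains and then approximates.

Here parts 1–4 are all replaced by one new statement, Lemma 2. It is a first-order regularity statement, so it localizes by multiplication with a cutoff. Part 5 is replaced by a direct covering argument with no geometric cases, and $f$ and $F$ are treated together. The only input beyond textbook analysis is the classical Gaffney inequality for vector fields, and the appendix includes a short proof of it.

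Several ideas are borrowed.

- From [T] I take the use of convexity on the rows of the stress, the test function for the $L^2$ pressure bound, and the comparison with a local Neumann problem.
- Cutting off the stress is from [GS].
- Combining a sharp constant with an algebraic condition is in the spirit of Talenti's work [Ta] on equations of Cordes type.
- Lemma 3 is a version of the principle of Caffarelli–Peral [CP] and Shen [S1]. I prove it by the exit-time method of Acerbi–Mingione [AM].

## 2. Two facts about convex sets

Throughout, $D$ is a bounded convex domain. We write $\|\cdot\|_D$, or just $\|\cdot\|$, for the $L^2$ norm, and $\langle g\rangle_E$ for the mean of $g$ over $E$. Repeated indices are summed. For a vector field, $\operatorname{curl}X=(\partial_jX_k-\partial_kX_j)_{j<k}$. On matrix fields, div, curl and boundary conditions are taken row by row.

Let $X\in L^2(D)$. We write $X\cdot n=0$ if the extension of $X$ by zero has divergence in $L^2(\mathbb R^d)$. Equivalently, $\operatorname{div}X\in L^2(D)$ and
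$$(X,\nabla h)=-(\operatorname{div}X,h)\qquad\text{for all }h\in H^1(D).$$
We write $X_{\rm tan}=0$ if the extension by zero has curl in $L^2(\mathbb R^d)$. This holds for $X=\eta\nabla\psi$ with $\psi\in H^1_0(D)$ and $\eta\in C^\infty(\mathbb R^d)$.

**Gaffney's inequality** ([M], [P, Lemma 3.2], or the appendix). *If $X,\operatorname{div}X,\operatorname{curl}X\in L^2(D)$, and either $X\cdot n=0$ or $X_{\rm tan}=0$, then $X\in H^1(D)$ and*
$$\|\nabla X\|^2\le\|\operatorname{div}X\|^2+\|\operatorname{curl}X\|^2. \tag{G}$$

**Sobolev's inequality.** *If $0<\frac12-\frac1q<\frac1d$ and $g\in H^1(D)$, then*
$$\langle|g|^q\rangle_D^{1/q}\le\langle|g|^2\rangle_D^{1/2}+C(d,q)\operatorname{diam}(D)\,\langle|\nabla g|^2\rangle_D^{1/2}. \tag{S}$$

We recall why the constant does not depend on $D$. For smooth $g$, let $a_t(x)^2$ be the mean of $|\nabla g((1-t)x+ty)|^2$ over $y\in D$. Then $|g-\langle g\rangle_D|\le\operatorname{diam}(D)\int_0^1a_t\,dt$. Changing variables in $y$, or in $x$ for the second bound when $t\le\frac12$, gives
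$$\sup_D a_t^2\le t^{-d}\langle|\nabla g|^2\rangle_D,\qquad \langle a_t^2\rangle_D\le2^d\langle|\nabla g|^2\rangle_D .$$
Hence $\langle a_t^q\rangle_D^{1/q}\le Ct^{-d(1/2-1/q)}\langle|\nabla g|^2\rangle_D^{1/2}$. This is integrable in $t$, and (S) follows.

## 3. A div–curl lemma for the stress

For a $d\times d$ matrix $\tau$, set
$$\mathcal C\tau=\tau-\mu\tau^\top-\frac{1-\mu}{d}(\operatorname{tr}\tau)I .$$
This map multiplies trace-free symmetric matrices by $1-\mu$, skew matrices by $1+\mu$, and $I$ by $0$. So it is positive semidefinite, and its kernel is spanned by $I$. If $\sigma$ is the stress of $(u,\phi)$ and $\operatorname{div}u=0$, then
$$\mathcal C\sigma=(1-\mu^2)\nabla u,\qquad \operatorname{tr}\sigma=-d\,\phi. \tag{2}$$
In particular, $\operatorname{curl}\mathcal C\sigma=0$ and $|\nabla u|+|\phi|\le C|\sigma|$.

**Lemma 2.** *Let $\mu\in(-1,\frac12]$. Suppose that $\tau$, $\operatorname{div}\tau$ and $\operatorname{curl}\mathcal C\tau$ belong to $L^2(D)$, and that $\tau n=0$. Then $\tau\in H^1(D)$ and*
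$$\|\nabla\tau\|\le C(d,\mu)\big(\|\operatorname{div}\tau\|+\|\operatorname{curl}\mathcal C\tau\|\big).$$

*Proof.* We may work with real fields. With the identity in place of $\mathcal C$ the lemma is (G), so we connect the two. For $t\in[0,1]$ put
$$\mathcal C_t=(1-t)\,\mathrm{Id}+t\,\mathcal C,\qquad L_t\tau=(\operatorname{div}\tau,\ \operatorname{curl}\mathcal C_t\tau),$$
and let
$$Q=|\nabla\tau|^2-|\operatorname{curl}\tau|^2=\partial_k\tau_{ij}\,\partial_j\tau_{ik}.$$

*Step 1: if $\tau\ne0$ is linear in $x$ and $L_t\tau=0$, then $Q>0$.*

Let $m=t\mu\in(-1,\frac12]$. Since $\mathcal C_t\tau$ is curl-free, $\mathcal C_t\tau=(1-m^2)\nabla v$ for a quadratic vector field $v$. Adding $m$ times the transpose of this identity gives
$$\tau=\nabla v+m(\nabla v)^\top-PI,\qquad P=-\frac{t(1-\mu)}{d(1-m)}\operatorname{tr}\tau .$$
Taking its trace instead gives $(1-m^2)\operatorname{div}v=(1-t)\operatorname{tr}\tau$. Hence $\nabla P\cdot\nabla\operatorname{div}v\le0$. The equation $\operatorname{div}\tau=0$ reads
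$$\Delta v+m\nabla\operatorname{div}v=\nabla P. \tag{3}$$
Put $S_{ijk}=\partial_j\partial_kv_i$ and $b=S_{ijk}S_{jik}$. Expanding and then using (3),
$$\begin{aligned}
Q&=(S_{ijk}+mS_{jik}-\delta_{ij}\partial_kP)(S_{ijk}+mS_{kij}-\delta_{ik}\partial_jP)\\
&=|S|^2+(2m+m^2)b+|\nabla P|^2-2\nabla P\cdot(\nabla\operatorname{div}v+m\Delta v)\\
&=|S|^2+(2m+m^2)b+(1-2m)|\nabla P|^2-2(1-m^2)\nabla P\cdot\nabla\operatorname{div}v\\
&\ge|S|^2+(2m+m^2)b .
\end{aligned}$$
We have $-\frac12|S|^2\le b\le|S|^2$. The upper bound is Cauchy–Schwarz, and the lower bound follows from
$$\sum_{i,j,k}(S_{ijk}+S_{jki}+S_{kij})^2=3|S|^2+6b.$$
Also $S\ne0$, since otherwise (3) would give $\nabla\tau=0$. As $-1<2m+m^2<2$, it follows that $Q>0$.

*Step 2: an a priori estimate.*

Consider the compact set of pairs $(t,\nabla\tau)\in[0,1]\times\mathbb R^{d^3}$ with $|\nabla\tau|=1$. Its open subsets $\{Q+K|L_t\tau|^2>0\}$ increase with $K$, and they cover it by Step 1. So there are $c,K>0$, depending only on $d$ and $\mu$, such that pointwise
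$$c|\nabla\tau|^2\le Q+K|L_t\tau|^2 .$$
Let $\mathcal X=\{\tau\in H^1(D):\tau n=0\}$. For $\tau\in\mathcal X$, (G) says that $\int_DQ\le\|\operatorname{div}\tau\|^2$. Therefore
$$\|\nabla\tau\|\le C(d,\mu)\,\|L_t\tau\|\qquad(\tau\in\mathcal X,\ 0\le t\le1). \tag{4}$$

*Step 3: existence in $H^1$.*

The space $\mathcal X$ is complete in the norm $\|\nabla\tau\|$, by Poincaré's inequality and the identity $\int_D\tau_{ij}=-\int_Dx_j(\operatorname{div}\tau)_i$. Each $L_t$ maps $\mathcal X$ boundedly into the normed space
$$\mathcal Y=\{(\operatorname{div}\tau,\operatorname{curl}\rho)\in L^2\times L^2:\ \tau,\rho\in L^2(D),\ \tau n=0\}.$$

The map $L_0$ is onto. Indeed, given such $\tau$ and $\rho$, let $\nabla h$ be the orthogonal projection of $\tau-\rho$ onto $\nabla H^1(D)$. Then $\rho+\nabla h$ has the same curl as $\rho$. It differs from $\tau$ by a field orthogonal to $\nabla H^1(D)$, so it has the same divergence as $\tau$ and zero normal component. By (G) it lies in $\mathcal X$.

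By (4) and the method of continuity [GT, Theorem 5.2], $L_1:\mathcal X\to\mathcal Y$ is onto as well.

*Step 4: uniqueness in $L^2$.*

Let $\tau$ be as in the lemma. By Step 3 there is $\tau'\in\mathcal X$ with $L_1\tau'=L_1\tau$. The difference $\rho=\tau-\tau'$ is orthogonal to $\nabla H^1(D)$. The field $\mathcal C\rho$ is curl-free on a convex domain, so it belongs to $\nabla H^1(D)$. Thus $(\mathcal C\rho,\rho)=0$, which forces $\rho=gI$ for a scalar function $g$. Now $\operatorname{div}\rho=0$ makes $g$ constant, and $\rho n=0$ makes it zero. So $\tau\in\mathcal X$, and (4) applies. ∎

## 4. A covering lemma

For $x\in\Omega$ put $\Omega(x,r)=\Omega\cap B(x,r)$. These sets are convex. Contraction towards $x$ shows that
$$|\Omega(x,kr)|\le k^d\,|\Omega(x,r)|\qquad(k\ge1). \tag{5}$$

**Lemma 3.** *Let $0<\frac12-\frac1p<\frac1d$. Let $U\in L^2(\Omega)$ be vector-valued and let $0\le G\in L^p(\Omega)$, with $\|U\|_\Omega\le A\|G\|_\Omega$. Suppose that for all $x\in\Omega$ and $r>0$, with $D=\Omega(x,2r)$ and $D'=\Omega(x,r)$, there is $W\in L^2(D)\cap H^1(D')$ such that*
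$$\|U-W\|_D\le A\|G\|_D,\qquad \|\nabla W\|_{D'}\le\frac Ar\|W\|_D. \tag{6}$$
*Then $\|U\|_p\le C(d,p,A)\|G\|_p$.*

*Proof.* Fix $q>p$ with $\frac12-\frac1q<\frac1d$. Let $N\ge1$ be a number to be chosen later. Constants $C$ do not depend on $N$. Put
$$H=\max(N|U|,\,N^{q/2}G),\qquad M(s)=\int_{\{|U|>s\}}|U|^2 .$$
We claim that
$$M(s)\le CN^{-q}\int_{\{H>s/2\}}H^2\qquad\text{for all }s>0. \tag{7}$$
It suffices to find $E\subset\Omega$ with
$$s^2|E|\le\int_EH^2\qquad\text{and}\qquad M(s)\le CN^{-q}\int_EH^2,$$
because the first inequality implies $\int_EH^2\le\frac43\int_{\{H>s/2\}}H^2$. If $\langle H^2\rangle_\Omega\ge s^2$, then $E=\Omega$ works, since $M(s)\le A^2\|G\|_\Omega^2$.

Suppose instead that $\langle H^2\rangle_\Omega<s^2$. For almost every $x$ with $|U(x)|>s$, the continuous function $r\mapsto\langle H^2\rangle_{\Omega(x,r)}$ exceeds $s^2$ for small $r$. It is less than $s^2$ for $r\ge\operatorname{diam}\Omega$. Let $r_x$ be the largest radius at which it equals $s^2$.

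By Vitali's lemma, among the balls $B(x,r_x)$ there are countably many disjoint ones $B(x_i,r_i)$ such that the sets $D_i'=\Omega(x_i,5r_i)$ cover almost all of $\{|U|>s\}$. Let $E=\bigcup_i\Omega(x_i,r_i)$, so that $\int_EH^2=s^2|E|$.

On $D_i=\Omega(x_i,10r_i)$ the mean of $H^2$ is at most $s^2$. So the function $W$ given by (6) satisfies
$$\langle|U-W|^2\rangle_{D_i}\le CN^{-q}s^2,\qquad \langle|W|^q\rangle_{D_i'}^{1/q}\le C\langle|W|^2\rangle_{D_i}^{1/2}\le\frac{Cs}N,$$
where we used (S) and (5). At a point where $|U|>s$, either $|U|\le2|U-W|$ or $|U|\le2|W|$, and hence
$$|U|^2\le4|U-W|^2+2^qs^{2-q}|W|^q .$$
Integrate over $D_i'\cap\{|U|>s\}$, sum over $i$, and use (5). This gives
$$M(s)\le CN^{-q}s^2\sum_i|D_i|\le CN^{-q}s^2|E|,$$
which proves (7).

By the definition of $H$, (7) implies
$$M(s)\le CN^{2-q}M\Big(\frac s{2N}\Big)+C\int_{\{2N^{q/2}G>s\}}G^2 .$$
Multiply by $s^{p-3}$ and integrate over $(0,R)$. The finite number $J_R=\int_0^Rs^{p-3}M(s)\,ds$ then satisfies
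$$J_R\le CN^{p-q}J_R+C_N\|G\|_p^p .$$
Choose $N$ with $CN^{p-q}\le\frac12$ and absorb the first term. As $R\to\infty$, $J_R$ tends to $\|U\|_p^p/(p-2)$. ∎

## 5. Proof of Theorem 1

Let $k=|\lambda|^{1/2}$. Replace $\Omega$ by $k\Omega$, and replace $u,\phi,f,F$ by
$$k\,u(\cdot/k),\qquad\phi(\cdot/k),\qquad k^{-1}f(\cdot/k),\qquad F(\cdot/k).$$
This turns $\lambda$ into $\lambda/|\lambda|$. Our constants will not depend on the domain, so we may assume $|\lambda|=1$.

For a matrix field $\xi$, the number $(\xi+\mu\xi^\top,\xi)$ is real and at least $(1-|\mu|)\|\xi\|^2$. Multiplying by $\lambda^{-1/2}$ and taking real parts, we get for every vector field $z$
$$\big|\lambda\|z\|^2+(\xi+\mu\xi^\top,\xi)\big|\ge(1-|\mu|)\cos(\theta/2)\,\big(\|z\|^2+\|\xi\|^2\big). \tag{8}$$

### The case $p=2$

For divergence-free $v$, the pressure drops out of (1). By (8) and the Lax–Milgram lemma, these test functions determine a unique divergence-free $u$, and $\|u\|+\|\nabla u\|\le C(\|f\|+\|F\|)$.

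For $g\in L^2(\Omega)$, let $\psi_g\in H^1_0(\Omega)$ solve $\Delta\psi_g=g$. By (G), $\|\nabla^2\psi_g\|\le\|g\|$. Every $v\in H^1$ is the sum of a divergence-free field and $\nabla\psi_g$ with $g=\operatorname{div}v$. Both $u$ and $f$ are orthogonal to $\nabla\psi_g$. So what remains of (1) is
$$(\phi,g)=\big(\nabla u+\mu(\nabla u)^\top+F,\ \nabla^2\psi_g\big)\qquad\text{for all }g\in L^2(\Omega).$$
This defines a unique $\phi\in L^2(\Omega)$ and yields
$$\|u\|+\|\sigma\|\le C(\|f\|+\|F\|). \tag{9}$$
The constant is the same for all bounded convex domains.

### The case $p>2$

We apply Lemma 3 to $U=(u,\sigma)$ and $G=|f|+|F|$. By (2) and (9), the theorem follows once (6) is verified.

Fix $D=\Omega(x,2r)$ and $D'=\Omega(x,r)$. Solve (1) on the convex domain $D$ with data $f|_D$ and $F|_D$. Call the resulting velocity and stress $u_D$ and $\sigma_D$, and set
$$W=(w,\tau)=(u-u_D,\ \sigma-\sigma_D).$$
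The first inequality in (6) is (9) on $D$.

For the second, take a real $\eta\in C_c^\infty(B(x,2r))$ with $\eta=1$ on $B(x,r)$ and $|\nabla\eta|\le2/r$. For $v\in H^1(D)$, the field $\eta v$ is a test function on $D$ and, extended by zero, on $\Omega$. Subtracting the two equations gives, with inner products over $D$,
$$(\eta\tau,\nabla v)=-(\lambda\eta w+\tau\nabla\eta,\ v)\qquad\text{for all }v\in H^1(D). \tag{10}$$
Take $v=\eta w$. Since $\operatorname{div}w=0$,
$$\lambda\|\eta w\|_D^2+\big(\eta\nabla w+\mu\eta(\nabla w)^\top,\ \eta\nabla w\big)=-2(\tau\nabla\eta,\eta w).$$
By (8),
$$\|\eta w\|_D+\|\eta\nabla w\|_D\le\frac Cr\|\tau\|_D. \tag{11}$$

Identity (10) also says precisely that
$$(\eta\tau)n=0,\qquad\operatorname{div}(\eta\tau)=\lambda\eta w+\tau\nabla\eta .$$
By (2), $\mathcal C(\eta\tau)=(1-\mu^2)\eta\nabla w$, so
$$|\operatorname{curl}\mathcal C(\eta\tau)|\le C|\nabla\eta||\nabla w|\le \frac Cr|\tau|.$$
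Lemma 2 and (11) now give $\eta\tau\in H^1(D)$ and $\|\nabla(\eta\tau)\|_D\le Cr^{-1}\|\tau\|_D$. Together with (11), this is the second inequality in (6).

### The case $p<2$

The conjugate exponent $p'$ lies in the range just treated. Let $\Pi$ be the orthogonal projection of $L^2(\Omega;\mathbb C^d)$ onto $\nabla H_0^1(\Omega)$. We first show that
$$\|\Pi g\|_{p'}\le C\|g\|_{p'}. \tag{12}$$
Apply Lemma 3 with $U=\Pi g$, $G=|g|$ and $W=\Pi(1_{\Omega\setminus D}\,g)$. The $L^2$ hypotheses hold because $\Pi$ is an orthogonal projection. The field $W$ lies in $\nabla H^1_0(\Omega)$ and is divergence-free in $D$. With $\eta$ as above, $(\eta W)_{\rm tan}=0$, and the divergence and curl of $\eta W$ are bounded by $|\nabla\eta||W|$. So (G) gives $\|\nabla W\|_{D'}\le Cr^{-1}\|W\|_D$, and (12) follows.

Now take a vector field $g$ and a matrix field $K$ in $L^{p'}(\Omega)$. Let $z$ be the velocity solving (1) with $\bar\lambda,\ g-\Pi g,\ -K$ in place of $\lambda,f,F$. Since $g-\Pi g$ is divergence-free, the previous case and (12) give
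$$\|z\|_{p'}+\|\nabla z\|_{p'}\le C(\|g\|_{p'}+\|K\|_{p'}).$$
Test the equation for $z$ with $u$, and the equation for $u$ with $z$. As $(u,\Pi g)=0$, we obtain
$$(u,g)+(\nabla u,K)=\lambda(u,z)+\big(\nabla u+\mu(\nabla u)^\top,\nabla z\big)=(f,z)-(F,\nabla z).$$
Taking the supremum over $g$ and $K$ of norm at most one gives $\|u\|_p+\|\nabla u\|_p\le C(\|f\|_p+\|F\|_p)$. This completes the proof of Theorem 1. ∎

## 6. The pressure bound fails below $p=2$

This section is not part of the proof. It shows that the restriction $p\ge2$ in Theorem 1 cannot be dropped.

**Proposition 4.** *Let $d\ge2$, $\mu\in(-1,\frac12]$ and $1<p<2$. There is a bounded convex domain on which, for $f=0$, no estimate $\|\phi\|_p\le C\|F\|_p$ holds uniformly in $\lambda>0$ and $F\in C_c^\infty(\Omega)$.*

*Proof.* Let $\alpha=2/p\in(1,2)$, and let $(\varrho,\vartheta)$ be polar coordinates for $(x_1,x_2)$. The domain
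$$\Omega=\{x\in B(0,1):\varrho>0,\ 0<\vartheta<\pi/\alpha\}$$
is convex. Put $\psi=\chi\,\varrho^\alpha\sin(\alpha\vartheta)$, where $\chi\in C_c^\infty(B(0,1))$ equals $1$ near $0$. Then $\psi\in H^2\cap H^1_0(\Omega)$ and $\Delta\psi$ is bounded. Near $0$ we have $|\nabla^2\psi|=c\varrho^{\alpha-2}$ with $c>0$. Since $(\alpha-2)p'=-2$, it follows that $\nabla^2\psi\notin L^{p'}$.

Fix $F\in C_c^\infty(\Omega)$ and let $(u_\lambda,\phi_\lambda)$ be the solution. Testing (1) with $u_\lambda$ gives
$$\lambda\|u_\lambda\|^2+(1-|\mu|)\|\nabla u_\lambda\|^2\le\|\operatorname{div}F\|\,\|u_\lambda\|,$$
so $\|\nabla u_\lambda\|\to0$ as $\lambda\to\infty$. Testing with $\nabla\psi$ then shows that $(\phi_\lambda,\Delta\psi)\to(F,\nabla^2\psi)$. A uniform estimate would imply $|(F,\nabla^2\psi)|\le C\|\Delta\psi\|_{p'}\|F\|_p$ for all $F\in C_c^\infty(\Omega)$. This contradicts $\nabla^2\psi\notin L^{p'}$. ∎

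## Appendix. A proof of Gaffney's inequality

Inequality (G) is classical. The following proof combines the weighted Bochner identity familiar from Hörmander's $L^2$ method with a penalization of the kind used by Da Prato and Lunardi [DL].

Let $e_j$ be exterior multiplication by $dx_j$, and let $\iota_j$ be its adjoint. Put $\mathrm d=e_j\partial_j$ and $\delta=-\iota_j\partial_j$. Let $\omega$ be a differential form with $\omega,\mathrm d\omega\in L^2(D)$, whose extension $\tilde\omega$ by zero satisfies $\delta\tilde\omega\in L^2(\mathbb R^d)$. We show that $\omega\in H^1(D)$ and
$$\|\nabla\omega\|_D^2\le\|\mathrm d\omega\|_D^2+\|\delta\omega\|_D^2 .$$
The two cases of (G) follow by taking for $\omega$ the form $X_j\,dx_j$ or its Hodge dual.

The function $V=N\operatorname{dist}(\cdot,D)^2$ is convex and $C^{1,1}$, and $V$ and $\nabla V$ vanish on $\overline D$. Let $\|\cdot\|_V$ be the norm of $L^2_V=L^2(\mathbb R^d,e^{-V}dx)$. In this space the formal adjoint of $\partial_j$ is $\partial_j^*=-\partial_j+\partial_jV$, and that of $\mathrm d$ is $\delta_V=\iota_j\partial_j^*$. We have $e_j\iota_k+\iota_ke_j=\delta_{jk}$ and $[\partial_j,\partial_k^*]=\partial_j\partial_kV$. So for $\alpha\in C_c^\infty(\mathbb R^d)$,
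$$\|\mathrm d\alpha\|_V^2+\|\delta_V\alpha\|_V^2=\|\nabla\alpha\|_V^2+\int\partial_j\partial_kV\;\iota_k\alpha\cdot\overline{\iota_j\alpha}\;e^{-V}\ \ge\ \|\nabla\alpha\|_V^2 .$$
By cutting off and mollifying, the inequality extends to all $\alpha$ with $\alpha,\mathrm d\alpha,\delta_V\alpha\in L^2_V$.

Let $Z\subset L^2_V$ be the closed subspace of forms annihilated by $\mathrm d$. Given $\beta\in C_c^\infty(\mathbb R^d)$, let $\alpha$ be the point of $\beta+Z$ nearest to $\tilde\omega$. Then $\mathrm d\alpha=\mathrm d\beta$. Since $\tilde\omega-\alpha$ is orthogonal to $\mathrm dC_c^\infty$, also $\delta_V\alpha=\delta_V\tilde\omega=\delta\tilde\omega$. Hence
$$\|\alpha-\omega\|_D\le\|\beta-\tilde\omega\|_V,\qquad\|\nabla\alpha\|_D^2\le\|\mathrm d\beta\|_V^2+\|\delta\omega\|_D^2 .$$
As $N\to\infty$, the weighted norms on the right tend to the corresponding norms over $D$. Finally, dilating $\omega$ about a point of $D$ and mollifying gives forms $\beta$ with $\beta\to\omega$ and $\mathrm d\beta\to\mathrm d\omega$ in $L^2(D)$. Weak compactness in $H^1(D)$ finishes the proof. ∎
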